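\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[The singular set and weak norms of the pressure]{Weak norms of the pressure bound the Hausdorff measure of the Navier-Stokes singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
Let $(v,\pi)$ be a suitable weak solution of the three-dimensional Navier-Stokes equations and let $\sigma$ be its singular set at a given time. We prove that
$$\mathcal{H}^{d}(\sigma)\leq C(r,p)\,\|\pi\|^p_{L^{r,\infty}_tL^{p,\infty}_x},\qquad d=3-2p+\tfrac{2p}{r},$$
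for all $1<r\leq\infty$ and $1<p<\infty$ with $0\le d<1$. The estimate is local and does not involve the velocity. For $d=0$ it shows that the endpoint scale-invariant conditions on the pressure, under which Barker and Wang obtained Hausdorff dimension zero, allow only finitely many singular points. We also show that $\sigma$ locally has box dimension less than one in the whole range, and we estimate the space-time singular set. The proofs use (i) a bound for the energy above a high velocity level on short cylinders and (ii) a covering argument in which the scaled energy decreases from one scale to the next.

\section{Introduction}
We study the incompressible Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t v-\Delta v+v\cdot\nabla v+\nabla\pi=0,\qquad \dv v=0\qquad\text{in }\Omega\times(0,T),
\end{equation}
where $\Omega\subseteq\R^3$ is open and $T<\infty$. A point $(x,t)\in\Omega\times(0,T]$ is \emph{singular} if $v$ is essentially unbounded in $B(x,R)\times(t-R^2,t)$ for all small $R$. We denote the set of singular points by $\Sigma$ and put
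$$\sigma:=\{x\in\Omega:(x,T)\in\Sigma\}.$$
For suitable weak solutions, the theory of Caffarelli, Kohn and Nirenberg \cite{CKN} gives $\mathcal{H}^1(\sigma)=0$.

Extra integrability of the \emph{velocity} makes the singular set smaller. Supercritical Lebesgue bounds reduce its Hausdorff and box dimensions \cite{GKT,WW}, and scale-invariant weak Lebesgue bounds make $\sigma$ finite \cite{WZ,CWY,Barker}. These results use $\eps$-regularity criteria in which the velocity is small.

Assumptions on the \emph{pressure} are harder to exploit, since they give no direct control of the flux $|v|^2v$ in the local energy inequality. For exponents $r$ in time and $p$ in space, set
\begin{equation}\label{defd}
\gamma:=\frac2r+\frac3p-2,\qquad d:=\gamma p=3-2p+\frac{2p}{r}.
\end{equation}
Berselli and Galdi \cite{BG} proved regularity in $\R^3$ when $\pi\in L^r_tL^p_x$ with $\gamma=0$ and $r<\infty$. See \cite{PY} for versions in Lorentz spaces. Seregin and \v{S}ver\'ak \cite{SS} proved regularity when $\pi$ is bounded below.

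Barker and Wang \cite{BW} considered $\gamma>0$, for a Leray-Hopf solution in $\R^3$ whose first blow-up time is $T$. They assume $\pi\in L^r_tL^p_x$ with $\gamma\max\{r,p\}<1$, and show that $\mathcal{H}^{\delta}(\sigma)=0$ for
\begin{equation}\label{old}
\delta=\gamma p\quad\text{if }r<2,\qquad\qquad \delta>\max\Big\{\gamma r,\frac{3\gamma}{1+\gamma}\Big\}\quad\text{if }r\geq2.
\end{equation}
They deduce that $\sigma$ has Hausdorff dimension zero if $\pi\in L^{r,\infty}_tL^{p,\infty}_x$ with $\gamma=0$ and $1<r<\infty$. Wang, Wei and Ye \cite{WWY} recently reached equality in the second case of \eqref{old}, in the same range of exponents. For $\pi\in L^\infty_tL^{3/2,\infty}_x$, the dimension bound in \cite{Barker,BW} tends to $1$ as the norm grows. It is asked in \cite{BW} whether $\pi\in L^\infty_tL^p_x$ with $p<\frac32$ gives any reduction at all.

The quantity $\|\pi\|^p_{L^r_tL^p_x}$ scales like a length to the power $d$. This suggests the following question.
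\begin{itemize}
\item[]\textbf{(Q)} \textit{Does this quantity, or even its weak Lebesgue version, bound the $d$-dimensional measure of $\sigma$?}
\end{itemize}

\subsection{Main Results}
In view of \cite{CKN}, only $d<1$ is of interest. This condition is equivalent to $\frac1r+\frac1p<1$. We answer \textbf{(Q)} affirmatively in this whole range.

\begin{theorem}\label{thm1}
Let $1<r\leq\infty$ and $1<p<\infty$ satisfy $0\leq d<1$. Let $(v,\pi)$ be a suitable weak solution in $\Omega\times(0,T)$ with
\begin{equation}\label{hyp}
\N:=\|\pi\|_{L^{r,\infty}(0,T;L^{p,\infty}(\Omega))}<\infty.
\end{equation}
Then
\begin{equation}\label{main}
\mathcal{H}^d(\sigma)\leq C(r,p)\,\N^p.
\end{equation}
If moreover $r<\infty$ and $\pi\in L^r(0,T;L^{p,\infty}(\Omega))$, then $\mathcal{H}^d(\sigma)=0$.
\end{theorem}

\begin{remark}
If $r>2$, then $p<\frac{3}{1+\gamma}$. So for $r>2$ and $\gamma>0$, the exponent $d$ is strictly smaller than those of \cite{BW,WWY}. The theorem also covers $\gamma r\geq1$, which those papers do not treat. For instance, $\pi\in L^\infty_tL^{p,\infty}_x$ with $1<p<\frac32$ implies $\mathcal{H}^{3-2p}(\sigma)<\infty$. The time $T$ need not be the first singular time.
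\end{remark}

Since $\mathcal{H}^0$ is the counting measure, the scale-invariant case reads as follows.

\begin{theorem}\label{thm2}
Let $\frac2r+\frac3p=2$ with $1<r\leq\infty$. A suitable weak solution satisfying \eqref{hyp} has at most $C(p)\,\N^p$ singular points at time $T$.
\end{theorem}

The same method estimates the upper box dimension, which Hausdorff measures do not control.

\begin{theorem}\label{thm3}
Under the assumptions of Theorem \ref{thm1}, let $K\subset\Omega$ be compact.
\begin{itemize}
\item[1.] If $r\leq2$, then $\overline{\dim}_B(\sigma\cap K)\leq d$.
\item[2.] If $r>2$, then $\overline{\dim}_B(\sigma\cap K)\leq\dfrac{(1+\alpha)d}{1+\alpha d}<1$, where $\alpha=4\max\{2,\frac{p}{p-1}\}$.
\end{itemize}
\end{theorem}

For the full space-time singular set, we obtain the pressure counterpart of the estimate of Gustafson, Kang and Tsai \cite{GKT}. Here $\mathcal{P}$ denotes parabolic Hausdorff measure.

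\begin{theorem}\label{thm4}
Let $1<r,p<\infty$ and suppose that $d_*:=\gamma\max\{r,p\}\in[0,1)$. If $(v,\pi)$ is a suitable weak solution with $\pi\in L^r(0,T;L^p(\Omega))$, then $\mathcal{P}^{d_*}(\Sigma)=0$.
\end{theorem}

\subsection{Strategy For the Estimate of the Truncated Energy}
The proofs in \cite{BW,WWY} use global $L^q$ energy estimates, in which the effect of the pressure accumulates over the whole time interval. We work instead with the energy above a level $\lambda$ on a short cylinder:
\begin{equation}\label{defE}
E(\lambda,\varrho,\tau):=\esssup_{-\varrho\tau<t<0}\int\limits_{B_\varrho\cap\{|v|\geq\lambda\}}|v|^2dx+\int\limits_{-\varrho\tau}^0\ \int\limits_{B_\varrho\cap\{|v|\geq\lambda\}}|\nabla v|^2dxdt.
\end{equation}
If the set $\{|v|\geq\lambda\}$ is thin, viscosity quickly removes the energy stored there. What remains must have been produced recently by the pressure. The next proposition makes this precise.

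\begin{pro}\label{trunc}
Let $1<s\leq2$, $s\leq q<\infty$ and $n\in\mathbb{N}$. There is $C_0=C_0(s,q,n)\geq2$ with the following property. Let $L\geq2$, $L^2\leq\lambda\leq L^n$, $0<\tau\leq1$ and $a:=\sqrt\tau/L$. Let $(v,\pi)$ be a suitable weak solution in $B_1\times(-\tau,0)$ and put $P(t):=\|\pi(\cdot,t)\|_{L^q(B_1)}$. Assume that
\begin{itemize}
\item[(i)] $E(\lambda,\frac34,\tau)\leq\min\{\lambda,L^{-3}\tau^{-1/2}\}$ and $\|P\|_{L^s(-\tau,0)}\leq L$;
\item[(ii)] for all $t\in(-\frac\tau2,0)$ outside a set of measure at most $\tau/L$, the set $\{|v(\cdot,t)|\geq\lambda\}$ occupies at most half of each ball $B(x,a)$ with $x\in B_{1/2}$.
\end{itemize}
Then
\begin{equation}\label{truncest}
E(C_0\lambda,\tfrac14,\tau)\leq C_0\big(\lambda^{-2}+L^{2q}\lambda^{2-2q/s'}\|P\|^q_{L^s(-\tau,0)}\big).
\end{equation}
\end{pro}

The use of De Giorgi truncations of $|v|$, with the pressure split according to the size of $v$, follows Vasseur \cite{Vasseur}. Here the energy is large, and we need a bound in terms of the pressure alone with the right power of $\lambda$. To get it, we also split the pressure at the length scale $(L\lambda)^{-1}$.

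\subsection{Strategy For the Estimates of the Singular Set}
Suppose that the scaled energy in a ball is at most a large number $M$. An identity of Seregin and \v{S}ver\'ak \cite{SS} gives the thinness assumption (ii). Proposition \ref{trunc} then limits the number of much smaller balls in which the scaled energy exceeds $M^\vartheta$, for a fixed $\vartheta<1$. We discard those balls, and the balls in which the pressure is large. Their total $d$-dimensional content is at most $\N^p$ times a negative power of $M$. Repeating this step gives a convergent series, and every point that is never discarded is regular. This is why the initial energy does not appear in \eqref{main}.

\subsection{Final Remarks}
Both sides of \eqref{main} scale in the same way, and the estimate matches self-similar splitting. Suppose that at time $T-\rho^2$ a field has size $O(\rho^{-1})$ and is supported in $O(\rho^{-d})$ balls of radius $\rho$. Then its pressure is $O(\rho^{-2/r})$ in $L^p$, so \eqref{hyp} holds. Scheffer's solutions of the Navier-Stokes \emph{inequality} \cite{Scheffer,Ozanski} blow up on Cantor sets in this way. We do not claim that such solutions of \eqref{NS} exist.

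We have not been able to prove $\overline{\dim}_B(\sigma\cap K)\leq d$ when $r>2$ and $d>0$. For $r=\infty$ we prove that $\mathcal{H}^d(\sigma)$ is finite, but not that it vanishes. Theorem \ref{thm2} does not settle the problem stated in \cite{BW} of whether $\sigma$ is empty under a large scale-invariant bound in $L^{r,\infty}_tL^p_x$.

\section{Preliminaries}
\subsection{General Notation}
Repeated indices are summed. We write $B(x,R)$ for the open ball, $B_R=B(0,R)$, and $Q(z,R)=B(x,R)\times(t-R^2,t)$ for $z=(x,t)$. The conjugate exponent of $p$ is $p'$, and $|U|$ is the Lebesgue measure of $U$.

The measures $\mathcal{H}^d$ and $\mathcal{P}^d$ are the Hausdorff measures for the metrics $|x-y|$ and $\max\{|x-y|,|t-t'|^{1/2}\}$. If $N(\rho)$ is the least number of balls of radius $\rho$ covering $U$, then $\overline{\dim}_BU=\limsup_{\rho\to0}\log N(\rho)/\log(1/\rho)$. The balls of radius $\rho$ centred on a maximal $\rho$-separated subset of $U$ cover $U$ and have bounded overlap.

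\subsection{Lorentz Spaces}
We put $\|f\|_{L^{p,\infty}}=\sup_{h>0}h\,|\{|f|>h\}|^{1/p}$ and $L^{\infty,\infty}=L^\infty$. We only need the standard inequality
\begin{equation}\label{lorentz}
\|f\|_{L^q(U)}\leq C(p,q)\,|U|^{\frac1q-\frac1p}\|f\|_{L^{p,\infty}(U)},\qquad 1\leq q<p\leq\infty.
\end{equation}

\subsection{Solution Classes of the Navier-Stokes Equations}
A distributional solution $(v,\pi)$ of \eqref{NS} is a \emph{suitable weak solution} if two conditions hold. First, $v\in L^\infty_tL^2_x$, $\nabla v\in L^2$ and $\pi\in L^{3/2}$ on $K\times(T_1,T)$, for all compact $K\subset\Omega$ and all $T_1>0$. Second, for every smooth $\phi\geq0$ with compact support in $\Omega\times(0,T]$ and almost every $t$,
\begin{equation}\label{LEI}
\int\frac{|v|^2}{2}\phi\,dx\Big|_t+\int\limits^t\!\!\int|\nabla v|^2\phi\leq\int\limits^t\!\!\int\Big(\frac{|v|^2}{2}(\partial_t\phi+\Delta\phi+v\cdot\nabla\phi)+\pi v\cdot\nabla\phi\Big).
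\end{equation}
The solutions considered in \cite{BW} are suitable up to their first blow-up time. For solutions in $B_1\times(-\tau,0)$, we require the above norms to be finite on the whole cylinder.

We use the following case of \cite[Theorem 1.1]{HWZ}.

\begin{lemma}\label{epsreg}
There is an absolute constant $\eps_0>0$ such that every suitable weak solution in $Q(0,1)$ with
$\|v\|_{L^2(-1,0;L^6(B_1))}+\|\pi\|_{L^1(Q(0,1))}<\eps_0$
satisfies $v\in L^\infty(Q(0,\frac12))$.
\end{lemma}

\subsection{Consequences of the Pressure Equation}
For almost every time, $-\Delta\pi=\partial_i\partial_j(v_iv_j)$. Let $\psi_\ell$ be a standard radial mollifier supported in $B_\ell$, and let $S_\ell f=\psi_\ell*f$. Let $\Gamma$ be the fundamental solution of $-\Delta$, and put $G_\ell=\Gamma-S_\ell\Gamma$. By the mean value property, $G_\ell$ vanishes outside $B_\ell$. By scaling,
\begin{equation}\label{kernel}
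\|G_\ell\|_{L^1}\leq C\ell^2,\qquad\|\nabla G_\ell\|_{L^1}\leq C\ell.
\end{equation}
The operator $\mathcal{T}_\ell F:=\partial_i\partial_jG_\ell*F_{ij}$ is $1-S_\ell$ composed with Riesz transforms. It is therefore bounded on $L^l(\R^3)$ for $1<l<\infty$, uniformly in $\ell$. At distance more than $\ell$ from the boundary,
\begin{equation}\label{split}
\pi=S_\ell\pi+\mathcal{T}_\ell(v\otimes v).
\end{equation}
Since $v\cdot\nabla v\in L^1_tL^{3/2}_x$ locally, \eqref{split} shows that $\nabla\pi\in L^1_tL^{3/2}_x$ locally.

In the next two lemmas, $(v,\pi)$ is a suitable weak solution in $B_1\times(-\tau,0)$ and $C$ is absolute. The first comes from the identity used in \cite{SS}.

\begin{lemma}\label{morrey}
For almost every $t$, all $x\in B_{1/2}$ and all $0<a\leq\frac14$,
$$\frac1a\int_{B(x,a)}|v|^2dy\leq4\int_{B_{3/4}}|v|^2dy+C\int_{B_1}\frac{|\pi|}{\max\{a,|y-x|\}}\,dy.$$
\end{lemma}
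\begin{proof}
Take $x$ as the origin. Let $\phi_\varrho(y)=|y|$ for $|y|\geq\varrho$ and $\phi_\varrho(y)=(|y|^2+\varrho^2)/(2\varrho)$ for $|y|\leq\varrho$. The function $\phi_a-\phi_{1/4}$ is $C^{1,1}$ with compact support, so after mollification it can be used to test the pressure equation. This gives
$$\frac1a\int_{B_a}(|v|^2+3\pi)+\int_{B_{1/4}\setminus B_a}\frac{|v|^2-(v\cdot y/|y|)^2+2\pi}{|y|}=4\int_{B_{1/4}}(|v|^2+3\pi).$$
The velocity part of the second integral is nonnegative, and we drop it.
\end{proof}

The second is a version for short cylinders of the local energy bounds in \cite{HWZ}.

\begin{lemma}\label{cacc}
Let $M\geq1$ and $\tau\leq M^{-2}$. Suppose that
$$\int_{-\tau}^0\big(\tau^{-1}\|v\|^2_{L^2(B_1)}+\|v\|^2_{L^6(B_1)}\big)dt\leq M,\qquad\|\pi\|_{L^1(B_1\times(-\tau,0))}\leq M^{1/2}.$$
Then $E(0,\frac34,\tau)\leq CM$.
\end{lemma}
\begin{proof}
Put $Y(\varrho)=E(0,\varrho,\tau)$. Let $\frac34\leq\varrho<\varrho_1\leq1$ and $\delta=(\varrho_1-\varrho)/2$. In \eqref{LEI}, take a cut-off equal to $1$ on $B_\varrho\times(-\varrho\tau,0)$ and supported in $B_{\varrho+\delta}\times(-\varrho_1\tau,0]$. Use \eqref{split} with $\ell=\delta$, the bound $|S_\delta\pi|\leq C\delta^{-3}\|\pi\|_{L^1(B_1)}$, and the boundedness of $\mathcal{T}_\delta$ on $L^{3/2}$. We get
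$$Y(\varrho)\leq C\delta^{-2}M+C\delta^{-1}\int_{-\varrho_1\tau}^0\int_{B_{\varrho_1}}|v|^3+C\delta^{-4}M^{1/2}Y(\varrho_1)^{1/2}.$$
Since $\|v\|_3^3\leq\|v\|_2^{3/2}\|v\|_6^{3/2}$, the double integral is at most $Y(\varrho_1)^{3/4}\tau^{1/4}M^{3/4}\leq Y(\varrho_1)^{3/4}M^{1/4}$. Young's inequality gives $Y(\varrho)\leq\frac12Y(\varrho_1)+C(\varrho_1-\varrho)^{-8}M$. The standard iteration lemma \cite[Lemma V.3.1]{Giaquinta} concludes the proof.
\end{proof}

\section{Proof of the truncated energy estimate (Proposition \ref{trunc})}
In this section $C$ depends only on $s,q,n$. Put $\delta=1/(72n)$. If $L<1/\delta$, then $\lambda\leq C$ and \eqref{truncest} follows from (i). So we assume $L\geq1/\delta$. For $0\leq k\leq6n$, let
$$\lambda_k=8^k\lambda,\qquad\varrho_k=\tfrac12-3k\delta,\qquad E_k=E(\lambda_k,\varrho_k,\tau).$$
We will show that
\begin{equation}\label{recursion}
E_{k+1}\leq C\big(L^{-1/2}E_k+\lambda^{-2}+L^{2q}Z\big),\qquad Z:=\lambda^{2-2q/s'}\|P\|^q_{L^s(-\tau,0)}.
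\end{equation}

Fix $k<6n$ and put $\mu=2\lambda_k$, $B=B_{\varrho_k}$ and $w=(|v|-\lambda_k)_+$. Then
\begin{equation}\label{onW}
\lambda\leq w\leq|v|\leq2w\qquad\text{on }W:=B\cap\{|v|\geq\mu\}.
\end{equation}
Let $0\le\zeta\le1$ be a smooth cut-off, equal to $1$ on $B_{\varrho_{k+1}}$ and supported in $B_{\varrho_{k+1}+\delta}$.

Fix a smooth function $\varphi$ with $\varphi=0$ on $[0,1]$, $0\leq\varphi''\leq1$, and $\varphi''=1$ on $[2,\infty)$. Define
$$\Phi(\xi)=\mu^2\varphi(|\xi|/\mu),\qquad\Psi(\xi)=\tfrac12|\xi|^2-\Phi(\xi),\qquad b=\nabla\Phi(v),\qquad u=\nabla\Psi(v)=v-b.$$
Since $(y-2)_+\leq\varphi'(y)\leq(y-1)_+$, we have $0\leq\nabla^2\Phi\leq I$. For $|\xi|\geq4\mu=\lambda_{k+1}$, we also have $\nabla^2\Phi\geq\frac12I$ and $\Phi\geq\frac18|\xi|^2$. In $B$,
\begin{equation}\label{ub}
\Phi(v)\leq2w^2\mathbf{1}_W,\quad|b|\leq|v|\mathbf{1}_W,\quad|u|\leq2\mu,\quad|\dv u|=|\dv b|\leq C|\nabla v|\mathbf{1}_W.
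\end{equation}

\begin{lemma}\label{energy}
Let $h=\zeta\dv u$ and $J(t)=\int\pi\,b\cdot\nabla\zeta\,dx-\int\pi h\,dx$. Then
$$E_{k+1}\leq C\int_{-\varrho_k\tau}^0\Big(\frac1\tau\int_{\supp\zeta}w^2dx+\int_Bw^3dx+|J(t)|\Big)dt.$$
\end{lemma}
\begin{proof}
We know that $(\partial_t-\Delta)v=-v\cdot\nabla v-\nabla\pi\in L^1_{loc}$ and $\nabla v\in L^2$. Also, $\nabla\Psi$ and $\nabla^2\Psi$ are bounded and continuous. We may therefore mollify $v$, apply the chain rule and pass to the limit. In the sense of distributions, this gives
$$(\partial_t-\Delta)\Psi(v)+\dv(v\Psi(v))+\partial_{ij}\Psi(v)\nabla v_i\cdot\nabla v_j+u\cdot\nabla\pi=0.$$
Testing with $\phi$ and subtracting from \eqref{LEI}, we find for almost every $t$ that
\begin{align*}
&\int\Phi(v)\phi\,dx\Big|_t+\int\limits^t\!\!\int\phi\,\partial_{ij}\Phi(v)\nabla v_i\cdot\nabla v_j\\
&\qquad\leq\int\limits^t\!\!\int\Big(\Phi(v)(\partial_t\phi+\Delta\phi+v\cdot\nabla\phi)+\pi v\cdot\nabla\phi+\phi\,u\cdot\nabla\pi\Big).
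\end{align*}
Take $\phi=\zeta(x)\eta(t)$, where $\eta$ rises from $0$ to $1$ inside $(-\varrho_k\tau,-\varrho_{k+1}\tau)$ and $|\eta'|\leq C/\tau$. At almost every time, $u\in H^1\cap L^\infty$ and $\pi\in W^{1,3/2}_{loc}\subset L^3_{loc}$. So we can integrate the last term by parts in space, and the two pressure terms become $\eta J$. The claim follows from \eqref{onW}, \eqref{ub} and the lower bounds on $\Phi$ and $\nabla^2\Phi$.
\end{proof}

We next estimate $J$ at a fixed time. Put
$$D=\int\limits_{B\cap\{|v|\geq\lambda_k\}}|\nabla v|^2dx,\qquad V=\lambda^{-2}\int\limits_W|v|^2dx,\qquad H=L\lambda^2,\qquad X=H^{2-s}P^sV^{1-s/q}.$$
Note that $|W|\leq V$ and $\|b\|_{L^1(B)}\leq\lambda V$.

\begin{lemma}\label{work}
For almost every $t$,
$$|J|\leq C\Big(L\int_Bw^3dx+\lambda PV+L^{-1/2}D+L^{1/2}X+\lambda^{-2}\Big).$$
\end{lemma}
\begin{proof}
Let $\chi=\chi_0(|v|/\mu)$, where $0\le\chi_0\le1$ is smooth, $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. Put $F^\flat=\mathbf{1}_B\,\chi\,v\otimes v$ and $F^\sharp=\mathbf{1}_B(1-\chi)\,v\otimes v$. For any $\ell\leq\delta$, \eqref{split} gives
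\begin{equation}\label{split2}
\pi=S_\ell\pi+\mathcal{T}_\ell F^\flat+\mathcal{T}_\ell F^\sharp\qquad\text{near }\supp\zeta.
\end{equation}
Let $z^*_\ell=(|\mathcal{T}_\ell F^\flat|-H)_+$. Since $|F^\flat|\leq C\lambda^2\mathbf{1}_B$, boundedness on $L^l$ with $l=6n+3$ gives
\begin{equation}\label{tail}
\|z^*_\ell\|_2^2\leq H^{2-l}\|\mathcal{T}_\ell F^\flat\|_l^l\leq C\lambda^4L^{2-l}\leq CL^{-1}\lambda^{-2}.
\end{equation}

\textbf{Step 1: the term containing $\nabla\zeta$.} We use \eqref{split2} with $\ell=\delta$. We have $|S_\delta\pi|\leq CP$, $|\mathcal{T}_\delta F^\flat|\leq H+z^*_\delta$ and $\|\mathcal{T}_\delta F^\sharp\|_{3/2}\leq C\|w\|^2_{L^3(B)}$. By \eqref{onW}, $H|b|+|b|^2\leq CLw^3$. Hence
$$\Big|\int\pi\,b\cdot\nabla\zeta\Big|\leq C\Big(\lambda PV+L\int_Bw^3+\|z^*_\delta\|_2^2\Big).$$

It remains to estimate $\int\pi h$. From now on $\ell=(L\lambda)^{-1}$, so that $H=\lambda/\ell$ and $H\ell^2=L^{-1}$. By \eqref{ub}, $h$ vanishes outside $W$ and $\|h\|_2^2\leq CD$.

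\textbf{Step 2: the part $S_\ell\pi$.} The identities
$$h=\dv(\zeta u)-u\cdot\nabla\zeta=-\dv(\zeta b)+b\cdot\nabla\zeta$$
give $\|S_\ell h\|_\infty\leq CH$ and $\|S_\ell h\|_1\leq CHV$. We also have $\|S_\ell h\|_2\leq CD^{1/2}$ and $\|S_\ell h\|_1\leq C(VD)^{1/2}$. Since $s'\geq2$, we can interpolate between $L^2$ and $L^\infty$, and take a geometric mean of the two $L^1$ bounds. We obtain
$$\|S_\ell h\|_{s'}\leq CH^{1-2/s'}D^{1/s'},\qquad\|S_\ell h\|_1\leq CH^{1-2/s'}D^{1/s'}V^{1-1/s'}.$$
Since $1\leq q'\leq s'$, another interpolation yields
\begin{align*}
\Big|\int hS_\ell\pi\Big|\leq P\|S_\ell h\|_{q'}&\leq CPH^{1-2/s'}V^{1/s-1/q}D^{1/s'}\\
&=CX^{1/s}D^{1/s'}\leq C(L^{-1/2}D+L^{1/2}X).
\end{align*}

\textbf{Step 3: the part $\mathcal{T}_\ell F^\sharp$.} Put $U=(1-\chi)v\in H^1$ and $g=-(v\cdot\nabla\chi)v$. Since $\dv v=0$, we have $\partial_j(U_iv_j)=U_j\partial_jv_i+g_i$, and therefore
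$$\partial_i\partial_j(U_iv_j)=f+\dv g,\qquad f:=\partial_iU_j\,\partial_jv_i.$$
In $B$ we have $|f|\leq C|\nabla v|^2\mathbf{1}_W$ and $|g|\leq C\lambda|\nabla v|\mathbf{1}_W$. Near $\supp\zeta$ we can write $\mathcal{T}_\ell F^\sharp=z_1+z_2$, with $z_1=G_\ell*(\mathbf{1}_Bf)$ and $z_2=\partial_iG_\ell*(\mathbf{1}_Bg_i)$. By \eqref{kernel},
\begin{equation}\label{z12}
\|z_1\|_1\leq C\ell^2D,\qquad\|\nabla z_1\|_1\leq C\ell D,\qquad\|z_2\|_2^2\leq CL^{-2}D.
\end{equation}
Near $\supp\zeta$, the function $z_1=\mathcal{T}_\ell F^\sharp-z_2$ also belongs to $L^2$. We integrate by parts in the term containing $z_1$ and get
$$\Big|\int h\,\mathcal{T}_\ell F^\sharp\Big|\leq\|u\|_\infty\|\nabla(\zeta z_1)\|_1+\|z_2\|_2\|h\|_2\leq CL^{-1}D.$$

\textbf{Step 4: the part $\mathcal{T}_\ell F^\flat$.} On $\supp\zeta$ we have $\mathcal{T}_\ell F^\flat=(\pi-S_\ell\pi)-z_1-z_2$. Hence
$$|\mathcal{T}_\ell F^\flat|\leq z^*_\ell+\min\{H,|\pi-S_\ell\pi|\}+\min\{H,|z_1|\}+|z_2|.$$
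The square of the second term is at most $H^{2-s}|\pi-S_\ell\pi|^s$. By H\"older's inequality, its integral over $W\cap\supp\zeta$ is at most $CX$. The square of the third term has integral at most $H\|z_1\|_1\leq CL^{-1}D$. With \eqref{tail} and \eqref{z12}, this gives
\begin{align*}
\Big|\int h\,\mathcal{T}_\ell F^\flat\Big|&\leq CD^{1/2}\big(L^{-1}\lambda^{-2}+X+L^{-1}D\big)^{1/2}\\
&\leq C\big(L^{-1/2}D+L^{1/2}X+\lambda^{-2}\big).
\end{align*}
Adding the four steps proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{trunc}}
We integrate the terms in Lemmas \ref{energy} and \ref{work} over $(-\varrho_k\tau,0)$.

At the times described in (ii), $w$ vanishes on half of each ball $B(x,a)$ with $x\in B_{1/2}$. Poincar\'e's inequality gives $\int_{B(x,a)}w^2\leq Ca^2\int_{B(x,a)}|\nabla w|^2$. Since $a\leq\delta$, integration over $x\in B_{\varrho_{k+1}+2\delta}$ gives $\int_{\supp\zeta}w^2\leq Ca^2D$. At the remaining times we use $\int_Bw^2\leq E_k$. Therefore
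$$\frac1\tau\iint_{\supp\zeta}w^2\leq C\Big(\frac{a^2}{\tau}+\frac1L\Big)E_k\leq CL^{-1}E_k.$$
By the Sobolev inequality and (i),
$$L\iint_Bw^3\leq CL\int\|w\|_{L^2(B)}^{3/2}\|w\|_{H^1(B)}^{3/2}dt\leq CL\tau^{1/4}E_k^{3/2}\leq CL^{-1/2}E_k.$$
Since $V\leq\lambda^{-2}E_k$, $\|P\|_{L^1}\leq L$ and $\lambda\geq L^2$, we have $\int\lambda PV\,dt\leq L^{-1}E_k$. Finally,
$$L^{1/2}\int X\,dt\leq L^{3/2}E_k^{1-s/q}Z^{s/q}\leq L^{-1/2}\big(E_k+L^{2q}Z\big).$$
This proves \eqref{recursion}. We apply it $6n$ times. Since $\varrho_{6n}=\frac14$ and $L^{-3n}E_0\leq\lambda^{-2}$, we obtain \eqref{truncest}. \qed

\section{Proof of the covering estimate}\label{seccover}
Throughout this section we make the assumptions of Theorem \ref{thm1}, and we shift time so that the solution is defined on $\Omega\times(-T,0)$. Put
$$m=\min\{r,p,2\},\qquad\omega=\frac pm-\frac pr\geq0,\qquad\nu=\max\Big\{1,\frac2r\Big\}\in[1,2).$$
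If $r\leq2$, then $p>2$, so $m=r$ and $\omega=0$. Consequently, in all cases,
\begin{equation}\label{alg}
\nu\omega=\omega,\qquad3-d=\frac{2p}{r'},\qquad\omega=\frac{p}{r'}-\frac{p}{m'}.
\end{equation}
Let $\eps>0$ be any number that is sufficiently small in terms of $r,p$. Define
$$\frac1s=\frac1m+\eps,\qquad\frac1q=\frac1p+\eps,\qquad n=\lceil2/\eps\rceil.$$
Then $1<s\leq q<p$ and $s<\min\{r,2\}$. Below, $\kappa$ denotes positive exponents which depend only on $r,p$, and \emph{not on $\eps$}. The constants $C,c,M_*$ may depend on $r,p,\eps$. Both $\kappa$ and $C$ may change from line to line.

Fix a compact set $K\subset\Omega$, and fix $R_K\in(0,1]$ with $R_K^2<T$ and $B(x,2R_K)\subset\Omega$ for all $x\in K$. For $x\in K$, $R\leq R_K$ and $0<\tau\leq1$, let
$$v_{x,R}(y,t)=Rv(x+Ry,R^2t),\qquad\pi_{x,R}(y,t)=R^2\pi(x+Ry,R^2t).$$
We write $E_{x,R}$ for the quantity \eqref{defE} formed with $v_{x,R}$, and set
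\begin{align*}
A(x,R,\tau)&=\int_{-\tau}^0\big(\tau^{-1}\|v_{x,R}\|^2_{L^2(B_1)}+\|v_{x,R}\|^2_{L^6(B_1)}\big)dt,\\
\Pi(x,R,\tau)&=\tau^{\frac1r-\frac1s}\|\pi_{x,R}\|_{L^s(-\tau,0;L^q(B_1))}.
\end{align*}
We record three facts. First, by Lemma \ref{epsreg}, there is an absolute $\eps_*\in(0,1)$ such that
\begin{equation}\label{reg}
A(x,R,1)\leq\eps_*\ \text{ and }\ \Pi(x,R,1)\leq\eps_*\quad\Longrightarrow\quad x\notin\sigma.
\end{equation}
Second, for $\Lambda\geq0$ and $w=(|v|-\Lambda)_+$, the Sobolev inequality gives
\begin{equation}\label{Aw}
A(x,\rho,\tau)\leq C\Lambda^2\rho^2+\frac C\rho\int_{-\tau\rho^2}^0\int_{B(x,\rho)}\Big(\frac{w^2}{\tau\rho^2}+|\nabla w|^2\Big).
\end{equation}
Third, suppose that Proposition \ref{trunc} applies to $(v_{x,R},\pi_{x,R})$ with $L\leq\lambda^\eps$ and $\tau\geq\lambda^{-2}$. Then
\begin{equation}\label{scaled}
E_{x,R}(C_0\lambda,\tfrac14,\tau)\leq C_0\big(\lambda^{-2}+\lambda^{d-1+\kappa\eps}(\tau\lambda^2)^\omega\,\Pi(x,R,\tau)^q\big).
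\end{equation}
Indeed, $\|P\|_{L^s}^q=\tau^{q/s-q/r}\Pi^q$. By \eqref{alg}, the exponents $q/s-q/r$ and $2-2q/s'$ differ from $\omega$ and $2\omega+d-1$ respectively by at most $\kappa\eps$.

We first count the balls in which the pressure is large.

\begin{lemma}\label{count}
Let $h>0$. If $x_1,\dots,x_N\in K$ are $\frac R8$-separated and $\Pi(x_i,R,\tau)\geq h$ for all $i$, then $N\leq C\N^ph^{-p}R^{-d}$. In particular, $\{x\in K:\Pi(x,R,\tau)\geq h\}$ can be covered by that many balls of radius $R$.
\end{lemma}
\begin{proof}
With $I=(-\tau R^2,0)$, we have
$$\Pi(x_i,R,\tau)=R^{2-\frac3q-\frac2r}|I|^{\frac1r-\frac1s}\|\pi\|_{L^s(I;L^q(B(x_i,R)))}.$$
The balls $B(x_i,R)$ have bounded overlap, and their union $U$ has measure at most $CNR^3$. Since $s\leq q$, \eqref{lorentz} gives, at almost every time,
$$\Big(\frac1N\sum_i\|\pi\|^s_{L^q(B(x_i,R))}\Big)^{\frac1s}\leq CN^{-\frac1q}\|\pi\|_{L^q(U)}\leq CN^{-\frac1p}R^{\frac3q-\frac3p}\|\pi\|_{L^{p,\infty}(\Omega)}.$$
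Take the $L^s(I)$ norm and apply \eqref{lorentz} in time. The result is $h\leq CN^{-1/p}R^{-\gamma}\N$.
\end{proof}

Next we count the balls in which the scaled energy fails to decrease. For $M\geq1$, put
$$\tau_M=M^{-2-8\eps},\qquad\lambda_M=M^{1+\frac\nu2+11\eps}.$$
Since $\nu<2$ and $\eps$ is small, $M\leq\lambda_M\leq M^{2-\eps}$.

\begin{lemma}\label{step}
There are $c\in(0,1)$ and $M_*\geq2$ with the following property. Let $M\geq M_*$, $\eps_*\leq\bar M\leq M$, $0<\bar\tau\leq1$, $R\leq R_K$ and $\theta=c\bar M^{1/2}/\lambda_M$. Then the set
$$Y=\{x\in K:\ A(x,R,\tau_M)\leq M,\ \ \Pi(x,R,\tau_M)\leq M^\eps,\ \ A(x,\theta R,\bar\tau)>\bar M\}$$
can be covered by at most $CM^{\omega+\kappa\eps}\bar M^{-p/r'}\N^p(\theta R)^{-d}$ balls of radius $\theta R$.
\end{lemma}
\begin{proof}
Write $L=M^\eps$, $\tau=\tau_M$ and $\lambda=\lambda_M$. Choose a maximal $\frac R8$-separated set $\{y_k\}\subset Y$ and a maximal $\theta R$-separated set $\{x_i\}\subset Y$. Let $N_k$ be the number of points $x_i$ in $B(y_k,R/8)$, and let $\Pi_k=\Pi(y_k,R,\tau)$. It suffices to bound $\sum_kN_k$. In Steps 1 and 2 we fix $k$ and rescale so that $y_k=0$ and $R=1$.

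\textbf{Step 1: Proposition \ref{trunc} applies.} We have $\|P\|_{L^s}\leq L\tau^{1/s-1/r}\leq L$. For large $M_*$, Lemma \ref{cacc} therefore gives
\begin{equation}\label{full}
E(0,\tfrac34,\tau)\leq CM\leq LM=L^{-3}\tau^{-1/2}\leq\lambda.
\end{equation}
This proves (i).

By Chebyshev's inequality, $P(t)\leq L^2\tau^{-1/r}$ outside a set of times of measure at most $\tau/L$. Put $\beta=\nu-\frac2r\in[0,1]$. We claim that $\frac3p<2+\beta$. For $r\geq2$ this says $\frac3p+\frac2r<3$, which follows from $\frac1p+\frac1r<1$. For $r<2$ it follows from $p>2$. Hence $(1-\beta)q'<3$ for small $\eps$, so $|y|^{\beta-1}\in L^{q'}_{loc}$.

Now $\max\{a,|y|\}^{-1}\leq a^{-\beta}|y|^{\beta-1}$ and $a=\sqrt\tau/L=L^{-5}M^{-1}$. At almost every $t\in(-\frac\tau2,0)$ with $P(t)\leq L^2\tau^{-1/r}$, Lemma \ref{morrey} and \eqref{full} give, for all $x\in B_{1/2}$,
$$\frac1a\int_{B(x,a)}|v|^2\leq C\big(M+a^{-\beta}L^2\tau^{-1/r}\big)\leq CL^{10}M^\nu=CL^{-2}\lambda^2a^2.$$
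Here we used $5\beta+\frac8r\leq8$. Thus $\{|v|\geq\lambda\}$ occupies a fraction at most $CL^{-2}\leq\frac12$ of $B(x,a)$, which proves (ii).

Since $\tau\lambda^2=L^{14}M^\nu$ and $\nu\omega=\omega$, estimate \eqref{scaled} becomes
\begin{equation}\label{Eprime}
E(C_0\lambda,\tfrac14,\tau)\leq C\big(\lambda^{-2}+M^{\omega+\kappa\eps}\lambda^{d-1}\Pi_k^q\big).
\end{equation}

\textbf{Step 2: the bound on $N_k$.} We have $\theta\leq L^{-7}\sqrt\tau\leq\sqrt\tau/8$. So for $x_i\in B_{1/8}$, the cylinders $B(x_i,\theta)\times(-\bar\tau\theta^2,0)$ lie in $B_{1/4}\times(-\frac\tau4,0)$. They have bounded overlap.

Apply \eqref{Aw} to $A(x_i,\theta,\bar\tau)$ with $\Lambda=C_0\lambda$. Its first term is at most $Cc^2\bar M$, and we fix $c$ so that this is at most $\bar M/2$. Summing over $i$ gives
$$N_k\bar M\theta\leq CE(C_0\lambda,\tfrac14,\tau).$$
Suppose that $N_k\geq1$. The left side is then at least $c\eps_*^{3/2}\lambda^{-1}$, so for large $M_*$ it absorbs the term $\lambda^{-2}$ in \eqref{Eprime}. Using $\lambda\theta=c\bar M^{1/2}$ and \eqref{alg}, we conclude that
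\begin{equation}\label{Nk}
N_k\leq CM^{\omega+\kappa\eps}\bar M^{-p/r'}\theta^{-d}\,\Pi_k^q.
\end{equation}

\textbf{Step 3: summation.} We take $M_*$ so large that $\theta\geq M^{-2}$. If $N_k\geq1$, then \eqref{Nk} forces $\Pi_k\geq h:=M^{-\kappa}$, again for large $M_*$. Since $0<p-q\leq p^2\eps$, Lemma \ref{count} gives
$$\sum_{\Pi_k\geq h}\Pi_k^q\leq C\N^pR^{-d}\sum_{j\geq0}(2^jh)^{q-p}\leq CM^{\kappa\eps}\N^pR^{-d}.$$
Summing \eqref{Nk} over $k$ finishes the proof.
\end{proof}

We now iterate Lemma \ref{step}. The constant in the following estimate does not depend on $M$.

\begin{pro}\label{cover}
Let $M\geq M_*$ and $R\leq R_K$. The set $\{x\in\sigma\cap K:A(x,R,\tau_M)\leq M\}$ can be covered by finitely many balls whose radii $\rho_i$ satisfy
$$RM^{-4m'}\leq\rho_i\leq R,\qquad\sum_i\rho_i^d\leq C\N^p.$$
\end{pro}
\begin{proof}
Put $\vartheta=1-\frac{1}{2m'}$. By \eqref{alg}, $\omega-\vartheta p/r'\leq-p/(2m')$. So for small $\eps$, the exponents in Lemma \ref{step} satisfy
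\begin{equation}\label{gain}
\omega+\kappa\eps-\vartheta p/r'\leq-p\eps.
\end{equation}
Let $j_*$ be the largest integer $j\geq0$ with $M^{\vartheta^j}\geq M_*$. For $0\leq j\leq j_*$, put $M_j=M^{\vartheta^j}$ and $\tau_j=\tau_{M_j}$. Put also $M_{j_*+1}=\eps_*$ and $\tau_{j_*+1}=1$. Define
$$R_0=R,\qquad R_{j+1}=\theta_jR_j,\qquad\theta_j=cM_{j+1}^{1/2}/\lambda_{M_j}.$$
Since $M_j^{-2}\leq\theta_j\leq1$ and $\sum_j\vartheta^j\leq2m'$, all these radii lie in $[RM^{-4m'},R]$.

For $0\leq j\leq j_*$, let $Y_j$ be the set in Lemma \ref{step} with $(M,\bar M,\bar\tau,R)$ replaced by $(M_j,M_{j+1},\tau_{j+1},R_j)$. Let
$$U_j=\{x\in K:\Pi(x,R_j,\tau_j)\geq M_j^\eps\},\qquad U_{j_*+1}=\{x\in K:\Pi(x,R_{j_*+1},1)\geq\eps_*\}.$$
Suppose that $A(x,R,\tau_M)\leq M$ and that $x\in K$ lies in none of these sets. By induction, $A(x,R_j,\tau_j)\leq M_j$ for all $j\leq j_*+1$. Then \eqref{reg} shows that $x\notin\sigma$. It therefore suffices to cover the sets $U_j$ and $Y_j$.

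We cover $U_j$ by balls of radius $R_j$ using Lemma \ref{count}, and $Y_j$ by balls of radius $R_{j+1}$ using Lemma \ref{step}. For $j<j_*$, each of these covers contributes at most $CM_j^{-p\eps}\N^p$ to $\sum\rho_i^d$; for $Y_j$ this uses \eqref{gain}. Since $M_{j_*}<M_*^{1/\vartheta}$, each of the three remaining covers contributes at most $C\N^p$. Finally,
$$\sum_{j\leq j_*}M_j^{-p\eps}\leq\sum_{i\geq0}2^{-p\eps\vartheta^{-i}}\leq C.\qedhere$$
\end{proof}

\section{Proof of the estimates of the singular set (Theorems \ref{thm1}-\ref{thm4})}
We keep the notation of Section \ref{seccover}. By \eqref{Aw} with $\Lambda=0$, every $R$-separated set $\{x_i\}\subset K$ satisfies
\begin{equation}\label{start}
\sum_iA(x_i,R,\tau)\leq C_K/R\qquad(R\leq R_K,\ 0<\tau\leq1),
\end{equation}
where $C_K$ depends on the energy of $v$ near $K$.

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
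Fix $\eps=\eps(r,p)$. For $R\leq R_K$, take $M=\max\{M_*,C_K/R\}$. By \eqref{start}, $A(x,R,\tau_M)\leq M$ for every $x\in K$. Proposition \ref{cover} then covers all of $\sigma\cap K$ by balls of radii $\rho_i\leq R$ with $\sum\rho_i^d\leq C\N^p$. Letting $R\to0$ gives $\mathcal{H}^d(\sigma\cap K)\leq C\N^p$. The constant depends only on $r,p$, so exhausting $\Omega$ by compact sets proves \eqref{main}. Theorem \ref{thm2} is the case $d=0$.

If $r<\infty$ and $\pi\in L^r_tL^{p,\infty}_x$, we apply \eqref{main} on $\Omega\times(-T_1,0)$ and let $T_1\downarrow0$. This gives $\mathcal{H}^d(\sigma)=0$. \qed

\subsection{Proof of Theorem \ref{thm3}}
\textbf{Case I: $r\leq2$.} Here $\omega=0$. Fix $R=R_K$. For all large $M$, \eqref{start} and Lemma \ref{count} show that $A(x,R,\tau_M)\leq M$ and $\Pi(x,R,\tau_M)\leq M^\eps$ throughout $K$.

Apply Lemma \ref{step} with $\bar M=\eps_*$ and $\bar\tau=1$, and put $\rho=\theta R$. By \eqref{reg}, every $x\in\sigma\cap K$ lies in $Y$ or satisfies $\Pi(x,\rho,1)\geq\eps_*$. So $\sigma\cap K$ is covered by at most $CM^{\kappa\eps}\N^p\rho^{-d}$ balls of radius $\rho$. As $M$ varies, $\rho$ takes all small values, and $M\leq\lambda_M\leq1/\rho$. Hence $\overline{\dim}_B(\sigma\cap K)\leq d+\kappa\eps$. We now let $\eps\to0$.

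\textbf{Case II: $r>2$.} Here $4m'=\alpha$. By \eqref{start}, the points of $K$ with $A(x,R,\tau_M)>M$ are covered by at most $C_K/(RM)$ balls of radius $R$. By Proposition \ref{cover}, the rest of $\sigma\cap K$ is covered by at most $C\N^pR^{-d}M^{\alpha d}$ such balls. For small $R$, take $M=R^{-(1-d)/(1+\alpha d)}$. Both numbers are then $O(R^{-(1+\alpha)d/(1+\alpha d)})$. \qed

\subsection{Proof of Theorem \ref{thm4}}
We have $d\leq d_*<1$. We also have
\begin{equation}\label{wd}
\omega+d<1.
\end{equation}
If $m=r$, this is clear because $\omega=0$. If $m=p$, then $\omega+d=1-\frac pr(1-\gamma r)<1$. If $m=2$, then $2\omega=3-d-p\leq1-d$.

\textbf{Step 1.} We claim that there is $\delta_0>0$ such that a point $z$ is regular whenever, for some small $R$,
\begin{equation}\label{small}
\|\pi\|_{L^r_tL^p_x(Q(z,\rho))}\leq\delta_0\rho^\gamma\qquad\text{for all }\rho\leq R.
\end{equation}
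Shift time so that $z=(x,0)$. By H\"older's inequality, $\Pi(x,\rho,\tau)\leq C\delta_0$ for all $\rho\leq R$ and $\tau\leq1$. We take $\delta_0\le1$ so small that this bound is at most $\eps_*$. Call a pair $(\rho,\lambda)$ with $\rho\le R$ \emph{good} if
$$E_{x,\rho}(\lambda,\tfrac34,\lambda^{-1})\leq\lambda^{1/4}.$$
The pair $(R,\lambda)$ is good for all large $\lambda$, because the local energy is finite.

Let $\lambda_*$ be a large constant, and let $(\rho,\lambda)$ be good with $\lambda\geq\lambda_*$. We apply Proposition \ref{trunc} with $\tau=\lambda^{-1}$ and $L=\lambda^\eps$, where $\eps\leq\frac1{12}$. Assumption (i) holds because $\lambda^{1/4}\leq L^{-3}\lambda^{1/2}$. Assumption (ii) holds because $|B_{3/4}\cap\{|v_{x,\rho}|\geq\lambda\}|\leq\lambda^{-7/4}\leq a^3$. For small $\eps$, \eqref{scaled} and \eqref{wd} give
\begin{equation}\label{good}
E_{x,\rho}(C_0\lambda,\tfrac14,\lambda^{-1})\leq C(\lambda^{-2}+\delta_0^q).
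\end{equation}
Put $\rho_1=\rho/(2C_0)$. Rescaling \eqref{good} gives $E_{x,\rho_1}(\frac\lambda2,\frac34,\frac2\lambda)\leq C$. So $(\rho_1,\lambda/2)$ is good, provided $\lambda_*$ is large.

Starting from $(R,2^j\lambda_*)$ with $j$ large, we reach a good pair $(\rho,\lambda_*)$. For small $c_1>0$, \eqref{Aw} and \eqref{good} then give
$$A(x,c_1\rho/\lambda_*,1)\leq Cc_1^2+Cc_1^{-1}\lambda_*(\lambda_*^{-2}+\delta_0^q).$$
We choose $c_1$, then $\lambda_*$, then $\delta_0$, so that the right side is at most $\eps_*$. The claim follows from \eqref{reg}.

\textbf{Step 2.} We conclude with the covering argument of \cite{CKN}. Let $\eta>0$. By Step 1 and Vitali's lemma, there are disjoint cylinders $Q_i=Q(z_i,\rho_i)$ with $\rho_i<\eta$ on which the inequality in \eqref{small} fails, and such that the parabolic balls of radius $C\rho_i$ about the points $z_i$ cover $\Sigma$. With $l=\max\{r,p\}$ and $U=\bigcup Q_i$,
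$$\delta_0^l\sum_i\rho_i^{d_*}\leq\sum_i\|\pi\mathbf{1}_{Q_i}\|^l_{L^r_tL^p_x}\leq\|\pi\mathbf{1}_U\|^l_{L^r_tL^p_x}.$$
The second inequality follows from the superadditivity of $y\mapsto y^{r/p}$ if $r\geq p$, and from the reverse Minkowski inequality in $L^{r/p}$ if $r<p$. In particular $|U|=O(\eta^{5-d_*})$. Since $r,p<\infty$, the right side tends to zero as $\eta\to0$. Hence $\mathcal{P}^{d_*}(\Sigma)=0$. \qed

\end{document}
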